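# Counting components in a dynamic graph stream with a table of sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Peng showed that the number of connected components of a graph, given as a stream of edge insertions and deletions, can be estimated within $\varepsilon n$ in one pass and roughly $n^{1-\varepsilon}$ space. Their proof rests on the Ahn–Guha–McGregor spanning-forest sketch and the Alon–Matias–Szegedy sketch. We give a short, self-contained proof that uses neither. We colour a random sample of the vertices, and each sampled vertex stores the sum of its neighbours of each colour. We then search this table as if it were an adjacency list.

## 1. The theorem

A simple graph $G$ on $n$ known vertices is given by a stream of edge insertions and deletions, in arbitrary order. Let $c(G)$ be its number of connected components, and $c_k(G)$ the number with at most $k$ vertices. A word has $O(\log n)$ bits, and $\tilde O$ hides factors polylogarithmic in $n$. For a weighted graph, each update carries the weight of its edge, which fits in a word.

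### Previous results

Huang and Peng [HP, Theorems 3.1, 3.2 and 3.4] proved the following for constant $\varepsilon>0$ and constants $t,q\ge1$. In one pass, with constant success probability, one can estimate:

- the number of components of size at most $1/\varepsilon$, within $\varepsilon^t n$, in space $\tilde O(e^t n^{1-\varepsilon})$ and with polylogarithmic update time;
- $c(G)$, within $\varepsilon n$, in space $\tilde O(e^{q+1}n^{1-\varepsilon+\varepsilon^{q+1}})$;
- the minimum spanning tree (MST) weight of a connected graph with weights in $\{1,\dots,W\}$, within a factor $1\pm\varepsilon$, in space $\tilde O(e^tWn^{1-\eta+\eta^t})$, where $\eta=\varepsilon/(W-1)$.

The post-processing time obeys the same bounds as the space.

Estimating $c(G)$ within $\varepsilon n$ requires space $n^{1-O(\varepsilon)}$ [VY, HP]. Much less suffices for insertion-only streams in random order [PS, CKKP], but those algorithms do not apply here.

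The proof in [HP] is the only published proof of these upper bounds that I know. Its authors report that Jowhari independently obtained a similar result on counting components. I have not seen that manuscript.

### What is new

We give an elementary proof of all three statements, with somewhat better bounds.

**Theorem.** Fix $0<\varepsilon\le1$, $t\ge1$ and an integer $W\ge2$. Each of the following can be done in one pass with probability at least $7/8$.

**(a)** For $k=\lfloor1/\varepsilon\rfloor$, estimate $c_k(G)$ within $\varepsilon^tn$, using $O(k\,e^t n^{1-\varepsilon})$ words.

**(b)** For $k=\lceil1/(2\varepsilon)\rceil$, estimate $c(G)$ within $\varepsilon n$, using $O(k\,n^{1-1/k})$ words.

**(c)** For $k=\lceil(W-1)/(2\varepsilon)\rceil$, estimate the MST weight of a connected graph with weights in $\{1,\dots,W\}$ within a factor $1\pm\varepsilon$, using $O(Wk\,n^{1-1/k})$ words.

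The post-processing time is $O(\log n)$ times the space bound. The update time is $O(\log n)$ in (a) and (b), and $O(W+\log n)$ in (c).

Since $\lceil x/2\rceil\le x$ for $x\ge1$, we have $1/k\ge\varepsilon$ in (b) and $1/k\ge\eta$ in (c). So the theorem implies the three results above. For small $\varepsilon$, the exponent in (b) is about $1-2\varepsilon$.

The proof uses no streaming result, and its only probabilistic tools are the inequalities of Markov and Chebyshev. Section 4 treats parameters that vary with $n$. The property testers and lower bounds in [HP] are separate results, which we do not revisit.

## 2. The algorithm

Shift the vertex names so that
$$V=\{n,n+1,\dots,2n-1\}.$$
Then **a sum of vertices lies in $V$ if and only if it has exactly one term.**

The parameters are an integer $k\ge1$ and a probability $0<p\le1$.

**Before the stream.** Put each vertex in a sample $S$ independently with probability $p$. Give each sampled vertex $v$ an independent uniform colour $\chi(v)\in\{1,\dots,k\}$. Unsampled vertices have colour $0$ and are not stored. Call a set *rainbow* if it is contained in $S$ and its elements have distinct colours.

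**During the stream.** For $v\in S$ and $0\le j\le k$, maintain the integer
$$T[v,j]=\sum_{u\in N_G(v),\ \chi(u)=j}u .$$
That is, when $uv$ is inserted, add $u$ to $T[v,\chi(u)]$ if $v\in S$, and add $v$ to $T[u,\chi(v)]$ if $u\in S$. When $uv$ is deleted, subtract instead.

**After the stream.** Form a graph $H$ by joining each $v\in S$ to every nonzero number in row $v$. The vertices of $H$ are the elements of $S$ and these numbers, which need not lie in $V$. Output
$$Y=\sum_{\substack{C\text{ a rainbow}\\ \text{component of }H}}\frac1{\pi_{|C|}},
\qquad\text{where}\quad
\pi_\ell=k(k-1)\cdots(k-\ell+1)\Big(\frac pk\Big)^{\ell}.$$

**Lemma 1.** $G$ and $H$ have the same rainbow components.

*Proof.* Let $C$ be a rainbow component of either graph, and let $v\in C$. Every nonzero entry of row $v$ is a sum with exactly one term:

- If $C$ is a component of $G$, this is because the neighbours of $v$ lie in $C$ and so have distinct colours.
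- If $C$ is a component of $H$, this is because the entry lies in $C\subseteq V$.

So the nonzero entries of row $v$ are exactly the neighbours of $v$ in $G$. Other rows give $v$ no further neighbours in $H$: if $T[u,j]=v$, then this sum has one term, so $u\in N_G(v)$.

Hence $N_H(v)=N_G(v)$ for every $v\in C$, and $C$ is a component of both graphs. ∎

**Lemma 2.** $\mathbb E\,Y=c_k(G)$ and $\operatorname{Var}Y\le n(e/p)^k$.

*Proof.* By Lemma 1, $Y$ is a sum over the rainbow components of $G$. A component with $\ell\le k$ vertices is rainbow with probability exactly $\pi_\ell$, and a larger one never is. This gives the expectation.

Components are disjoint, so their contributions to $Y$ are independent. One of size $\ell\le k$ contributes variance at most $1/\pi_\ell$. There are at most $n$ components, and
$$\pi_\ell\ \ge\ \pi_k=k!\,(p/k)^k\ \ge\ (p/e)^k. \qquad ∎$$

**Cost.** Abort as soon as more than $16pn$ vertices have been sampled. By Markov's inequality this has probability at most $1/16$. (In the analysis, $Y$ always denotes the value without aborting.)

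Otherwise, the table and the sorted list $S$, with its colours, occupy $O(kpn)$ words, since every entry is below $2n^2$. An update takes two binary searches and at most two additions. The graph $H$ has $O(kpn)$ vertices and edges, so sorting and depth-first search find its rainbow components in time $O(kpn\log n)$.

## 3. Proof of the theorem

It remains to choose the parameters. Suppose that $0<\delta\le1$ and
$$(p/e)^k\ \ge\ \frac{16}{\delta^2n}. \tag{1}$$
By Lemma 2, $Y$ has standard deviation at most $\delta n/4$. By Chebyshev's inequality, $|Y-c_k(G)|\le\delta n$ with probability at least $15/16$. Allowing for the abort, the algorithm achieves this error with probability at least $7/8$.

Each choice of $p$ below tends to $0$ as $n$ grows. We may therefore assume $p\le1$, since for bounded $n$ we can store the whole graph.

**(a)** Take $\delta=\varepsilon^t$ and $p=e\,\big(16/(\delta^2n)\big)^{\varepsilon}$. Then (1) holds because $p/e<1$ and $k\le1/\varepsilon$. Since $\varepsilon^{-2\varepsilon}\le e^{2/e}<e$, we have $pn=O(e^tn^{1-\varepsilon})$.

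**(b)** Take $\delta=8^{-k}$ and $p=64e\,(16/n)^{1/k}$. Then (1) holds with equality, and $pn=O(n^{1-1/k})$.

The number of components with more than $k$ vertices lies between $0$ and $n/(k+1)$. We add the midpoint of this range and output
$$Z=Y+\frac n{2k+2},\qquad\text{so that}\qquad |\mathbb E\,Z-c(G)|\le\frac n{2k+2}.$$
With probability at least $7/8$, the error is at most
$$\frac n{2k+2}+\delta n\ \le\ \frac{n-1}{2k}, \tag{2}$$
which is less than $\varepsilon n$. To check (2), note that (1) forces $\delta n\ge1$, so
$$\frac n{2k}-\frac n{2k+2}=\frac n{2k(k+1)}\ge 4^{-k}n\ge2\delta n\ge\delta n+\frac1{2k}.$$

**(c)** We use the reduction of [CRT]. Let $G_i$ be the graph on $V$ formed by the edges of weight at most $i$. By Kruskal's algorithm, an MST has exactly $c(G_i)-1$ edges of weight greater than $i$. Summing over $0\le i<W$, with $c(G_0)=n$, shows that its weight is
$$w=n-W+\sum_{i=1}^{W-1}c(G_i).$$

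Define $\delta$ and $p$ from $k$ as in (b). Using one coloured sample, keep a table for each of $G_1,\dots,G_{W-1}$ and compute its estimate $Z_i$. Output $n-W+\sum_iZ_i$.

The bias is at most $(W-1)n/(2k+2)$. Standard deviation is subadditive, so that of the output is at most $(W-1)\delta n/4$. By Chebyshev's inequality and (2), with probability at least $7/8$ there is no abort and the error is at most
$$(W-1)\,\frac{n-1}{2k}\ \le\ \varepsilon(n-1)\ \le\ \varepsilon w. \qquad ∎$$

## 4. Two remarks on the parameters

**Parameters that vary with $n$.** Huang and Peng state their results for constant $\varepsilon$, but nothing is lost if $\varepsilon$ or $W$ depends on $n$. Whenever $p\le1$, the proof above holds with absolute constants. Moreover, (1) then forces $k\le\ln n$, so our factor $k$ is absorbed by their $\tilde O$.

The case $p>1$ occurs only when their bound is already $\Omega(n)$, or $\Omega(Wn)$ for the MST, before its logarithmic factors. No sublinear space is claimed in that range, and the statements follow from the earlier exact algorithm of [AGM]. That algorithm finds all components with probability $0.99$ in one pass, with $\tilde O(n)$ space and post-processing time and polylogarithmic update time. For the MST, take the median of $O(\log W)$ runs on each $G_i$.

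**Precision.** As in [HP], we have treated $p$ as a real number. One may replace it by $k/M$, where $M=\lfloor k/p\rfloor$. This lies between $p$ and $\min(1,2p)$, so (1) and the space bounds still hold. Each vertex then draws a uniform integer from $\{1,\dots,M\}$, and values above $k$ mean colour $0$. The weights $1/\pi_\ell$ become rationals of polylogarithmic length.

## 5. Comparison and credit

The difficulty in this problem is to recognise quickly, despite deletions, which subsets of the sample are components of $G$. The two proofs handle it as follows.

| Task | Huang–Peng | This paper |
|---|---|---|
| Find candidate components | Spanning-forest sketch [AGM]: signed incidence vectors, $\ell_0$-samplers, and $O(\log n)$ contraction rounds with fresh sketches | Depth-first search in the table |
| Certify that no edge leaves a candidate | Second-moment sketches [AMS] | Automatic, by Lemma 1 |
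| Control decoding errors | Amplification and a union bound | None occur |
| State per sampled vertex | Both kinds of sketch | A colour and $k+1$ sums |

One could also replace the two sketches by a sparse-recovery structure at each sampled vertex, such as power sums or an invertible Bloom filter [EG]. That would still require a decoder and its analysis.

The observation here is that **recovery does not have to be reliable**. A fully sampled component of size $k$ is rainbow with probability only $k!/k^k$. But this probability is known exactly and does not depend on the component's edges, so hash collisions can be treated as part of the sampling. They cost only a factor $e$ in $p$.

Vertex sampling, inverse-probability weights and the variance calculation follow [HP]. Discarding large components and the MST identity are from [CRT]. Rainbow sets and the bound $k!/k^k\ge e^{-k}$ come from colour-coding [AYZ]. Random vertex colourings were used in dynamic streams, together with $\ell_0$-samplers, in [C+]. Summing identifiers in hash cells is standard; see [EG]. Peng and Sohler [PS] also arrange for the detection probability to depend only on component size, by a different method for random-order streams.

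The contribution of this paper is the combination in Lemmas 1 and 2, which removes both sketches. The better exponent in (b) and (c) comes from the midpoint correction, which could also be applied to the original algorithm.

## References

- **[AGM]** K. J. Ahn, S. Guha, A. McGregor. Analyzing graph structure via linear measurements. SODA 2012, 459–467.
- **[AMS]** N. Alon, Y. Matias, M. Szegedy. The space complexity of approximating the frequency moments. STOC 1996.
- **[AYZ]** N. Alon, R. Yuster, U. Zwick. Color-coding. *J. ACM* 42 (1995), 844–856.
- **[C+]** R. Chitnis, G. Cormode, H. Esfandiari, M. Hajiaghayi, A. McGregor, M. Monemizadeh, S. Vorotnikova. Kernelization via sampling with applications to dynamic graph streams. arXiv:1505.01731.
- **[CKKP]** A. Chiplunkar, J. Kallaugher, M. Kapralov, E. Price. Factorial lower bounds for (almost) random order streams. arXiv:2110.10091.
- **[CRT]** B. Chazelle, R. Rubinfeld, L. Trevisan. Approximating the minimum spanning tree weight in sublinear time. *SIAM J. Comput.* 34 (2005), 1370–1379.
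- **[EG]** D. Eppstein, M. T. Goodrich. Straggler identification in round-trip data streams via Newton's identities and invertible Bloom filters. arXiv:0704.3313.
- **[HP]** Z. Huang, P. Peng. Dynamic graph stream algorithms in $o(n)$ space. *Algorithmica* 81 (2019), 1965–1987. Theorem numbers refer to arXiv:1605.00089 (May 2016).
- **[PS]** P. Peng, C. Sohler. Estimating graph parameters from random order streams. SODA 2018; arXiv:1711.04881.
- **[VY]** E. Verbin, W. Yu. The streaming complexity of cycle counting, sorting by reversals, and other problems. SODA 2011.
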